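\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\negl}{\mathrm{negl}}
\newcounter{stat}
\newenvironment{St}[1]{\par\medskip\noindent\refstepcounter{stat}\textbf{(\thestat)\enspace #1.}\itshape}{\par\medskip}
\newenvironment{Def}{\par\medskip\noindent\refstepcounter{stat}\textbf{(\thestat)\enspace Definition.}}{\par\medskip}

\begin{document}

\title{Causal Localization in Massive Quantum Field Theory}
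\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a causal localization for every local quantum field theory in four dimensions which has a mass gap and a stress-energy tensor, whatever the interaction. It is a Poincar\'e covariant positive operator valued measure on all maximal achronal sets, defined for all states orthogonal to the vacuum. On states of bounded energy its density is comparable to the response of Araki-Haag counters. --- The construction rests on an energy condition. Averaged with a sufficiently slowly varying positive function, the stress-energy tensor satisfies the dominant energy condition exactly on all states of energy at most $E$. There is no negative constant and no error term. --- Neither the existence of particles nor a phase space condition is assumed.

\medskip
\noindent{\it Keywords: Localization, causality, local quantum field theory, dominant energy condition, counters, causal logic}
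\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the localization of relativistic quantum systems in the presence of interaction. Let $W$ be the representation of the covering group $\tilde{\mathcal P}$ of the Poincar\'e group which belongs to the system. Following Castrigiano 2017, 2024 \cite{C17}, \cite{C24} one asks for operators $T(\Delta)$ which form a normalized positive operator valued measure (POM) on every maximal achronal set $\Lambda$, in particular on every spacelike hyperplane, and which satisfy
\begin{itemize}
\item[(i)] $W(g)T(\Delta)W(g)^{-1}=T(g\cdot\Delta)$
\item[(ii)] $T(\Delta)\le T(\Delta_\Lambda)$
\end{itemize}
Here the region of influence $\Delta_\Lambda$ consists of the points of $\Lambda$ which are causally related to some point of $\Delta$. We call $T$ a \textbf{causal localization}. A field theory has its own notion of position, namely the place where a counter responds (Araki, Haag 1967 \cite{AH67}). So we add the requirement
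\begin{itemize}
\item[(iii)] the density of $T$ at $x$ dominates the response of every counter at $x$, and is dominated by the response of counters around $x$.
\end{itemize}

For the electron and the Weyl fermions, (i) and (ii) are established on hyperplanes in \cite{C17}. The massive scalar boson and the electron are treated on all achronal sets by Castrigiano, De Rosa, Moretti 2025, 2026 \cite{CDM25}, \cite{CDM26}, and systems with continuous mass spectrum in \cite{C24}. These constructions use a free wave equation or the representation $W$ alone. In \cite[sec.\,1]{C17} the interpretation of quantum field theory is named as the chief motive, but the relation to local observables is set aside.

The work closest to ours starts from the energy density, see Terno 2014 \cite{T14}, Moretti 2023 \cite{M23}, De Rosa, Moretti 2024 \cite{DM24}, and above all Moretti 2026 \cite{M26}. There the stress-energy tensor of the free scalar field, put between two factors $H^{-1/2}$, yields a causal POM on every $n$-particle space, one for each direction of time. On the whole Fock space that expression is not positive. With interaction one has neither a particle number at finite times nor a formula for the energy density as a sum of squares.

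The obstacle is the theorem of Epstein, Glaser, Jaffe 1965 \cite{EGJ65}, by which a locally averaged energy density is never positive. Quantum energy inequalities give negative lower bounds, mostly for free fields or in two dimensions, see Fewster 2012 \cite{F12}. For general theories in four dimensions there are inequalities derived from operator product expansions \cite{BF09}, an approximate modular inequality \cite{MPV22}, the averaged null energy condition \cite{FLPW16}, and an entropic version of the dominant energy condition \cite{HLM26}. None of these provides a positive density with finite integral.

Our first result (\ref{DEC}) provides it. In a massive theory the stress-energy tensor, averaged slowly enough, obeys the classical dominant energy condition on all states of energy at most $E$. Our second result (\ref{LOC}) is that every such theory has a localization satisfying (i), (ii), (iii).

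Since the averaging function decays at infinity and the state may lie arbitrarily far out, no additive error, however small, can be tolerated. The proof therefore has two parts. In sec.\,\ref{SU}--\ref{SC} we show that the fluctuation of the energy density controls every counter, with no additive error. The main tool is the argument by which Hegerfeldt derives instantaneous spreading from positivity of energy \cite{HR80}, cf.\ Borchers 1967 \cite{B67} and \cite[sec.\,4]{C17}. In sec.\,\ref{SD} this estimate allows us to pass from a sequence of counterexamples to a nonzero translation invariant limit. The limit resembles the particle weights of Buchholz, Porrmann, Stein 1991 \cite{BPS91}, which Dybalski 2009 \cite{D09} relates to the stress-energy tensor under an additional hypothesis. We show that it has the stress-energy tensor of a gas of massive particles, which is a contradiction. The localization is constructed in sec.\,\ref{SL}.

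\section{Massive Theories}

\subsection{Notations} For $x=(x^0,\bx)\in\R^4$ put $|x|:=|x^0|+|\bx|$, and likewise for momenta. We identify $\bx$ with $(0,\bx)$. The Minkowski product is $p\cdot x=p^0x^0-\bp\bx$, and $V_+$ is the open forward cone. Write $W(x)=e^{iP\cdot x}$ and $H=P^0$. Let $\cH_E$ be the spectral subspace $H\le E$, let $\cD:=\bigcup_E\cH_E$, and let $\|A\|_E$ be the norm of the restriction of $A$ to $\cH_E$. Put
$$A(x):=W(x)AW(x)^{-1},\quad A(f):=\int f(x)A(x)\,dx,\quad \hat f(p):=\int e^{ip\cdot x}f(x)\,dx.$$
The \textbf{transfer} $\spe A$ is the smallest closed set such that $A(f)=0$ whenever $\operatorname{supp}\hat f$ is disjoint from it. The operator $A$ shifts energy-momentum by elements of $\spe A$. If $\spe A$ is compact, then $A=A(f_0)$ for every Schwartz function $f_0$ with $\hat f_0=1$ near $\spe A$. The symbol $f_0$ is reserved for such functions.

A quantity is \textbf{negligible} in a length $r$, written $\negl$, if it is $O(r^{-n})$ for every $n$. Constants $c$ may change from line to line. They may depend on $E$, on exponents, and on fixed operators, but never on the state.

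\begin{Def}\label{MT} A \textbf{massive theory} on a separable Hilbert space $\cH$ consists of the following data.
\begin{itemize}
\item[(A1)] A unitary representation $W$ of $\tilde{\mathcal P}$ with an invariant unit vector $\Omega$. On $\Omega^\perp$ the spectrum of $P$ lies in $\{p\in V_+:p\cdot p\ge m^2\}$ for some $m>0$. Put $\omega:=\langle\Omega,\cdot\,\Omega\rangle$.
\item[(A2)] Covariant isotonous nets of von Neumann algebras $\cR(O)\subset\cF(O)$, the observables and the fields in the double cone $O$. For spacelike separated $O,O'$, $\cR(O)$ commutes with $\cF(O')$. The vector $\Omega$ is cyclic for the fields.
\item[(A3)] A hermitean, symmetric, conserved, covariant tensor field $\Theta^{\mu\nu}$ on $C^\infty(H)$ with $\omega(\Theta^{\mu\nu})=0$. For some $l$ the map $f\mapsto\Theta^{\mu\nu}(f)(I+H)^{-l}$ is norm continuous on Schwartz space. If $\operatorname{supp}f\subset O$, the closure of $\Theta^{\mu\nu}(f)$ is affiliated with $\cR(O)$.
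\item[(A4)] $\Theta$ generates $\tilde{\mathcal P}$ locally. Let $g_\rho$ be a one-parameter group of translations or boosts with Killing field $\zeta$, let $F\in\cF(O)$ and $F_\rho:=W(g_\rho)FW(g_\rho)^{-1}$. Then, as forms on $C^\infty(H)$,
$$\tfrac{d}{d\rho}F_\rho\big|_{\rho=0}=i[\Theta^{0\nu}(\zeta_\nu\,\alpha\otimes\chi),F]$$
for test functions $\alpha(x^0)$, $\chi(\bx)$ of compact support with $\int\alpha=1$ and $\chi=1$ on a sufficiently large ball.
\end{itemize}
\end{Def}

The fields may be charged and may be fermionic. The free massive scalar and Dirac fields are examples. Write $\cR_r$ for the algebra of $\{|x|<r\}$.

\subsection{Counters}

\begin{Def} An operator $A:\cD\to\cD$ with adjoint $A^*:\cD\to\cD$ and compact transfer is \textbf{almost local} if there are $A_r\in\cR_r$, with norms polynomially bounded in $r$, such that $\|A-A_r\|_E+\|A^*-A_r^*\|_E$ is negligible in $r$ for every $E$. It is a \textbf{counter} if moreover $A\Omega=A^*\Omega=0$.
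\end{Def}

Fix a Schwartz function $\phi\ge0$, even and rotation invariant, with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset\{|p|\le m/2\}$. Put
$$t^{\mu\nu}:=\Theta^{\mu\nu}(\phi),\qquad h:=t^{00}.$$

\begin{St}{Lemma}\label{AL}
\emph{(a)} The almost local operators, and also the counters, form a $*$-algebra stable under smearing with Schwartz functions. For almost local $A,A'$ the norm $\|[A(\by),A']\|_E$ is negligible in $|\by|$.

\emph{(b)} $\Theta^{\mu\nu}(f)$ is a counter if $\hat f\in C_c^\infty(\{p\cdot p<m^2\})$. In particular $t^{\mu\nu}$ is a counter.

\emph{(c)} In \emph{(A4)} one has $\frac{d}{d\rho}F_\rho|_{\rho=0}=i\int\zeta_\nu(\by)[t^{0\nu}(\by),F]\,d^3y$ as forms on $\cD$. For almost local $A$ one has $[P^\nu,A]=\int[t^{0\nu}(\by),A]\,d^3y$.
\end{St}

\begin{proof} (a) Use $AA'-A_rA'_r=(A-A_r)A'+A_r(A'-A'_r)$ and locality, and approximate $A(f)$ by $\int_{|x|\le r/2}f(x)A_{r/2}(x)\,dx$.

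(b) We may take $f$ real. By (A1), $\Theta^{\mu\nu}(f)\Omega=0$. Cut $f$ off smoothly to $f_r$ supported in $\{|x|<r\}$. Let $X$ be the closure of $\Theta^{\mu\nu}(f_r)$ and $A_r:=X1_{[0,r]}(|X|)\in\cR_r$. Commutation with $H$ differentiates the test function. So (A3) bounds $\|X^n\|_E$ uniformly in $r$ for every $n$. By Chebyshev's inequality $\|X-A_r\|_E$ and $\|X-A_r^*\|_E$ are negligible, and so is $\|\Theta^{\mu\nu}(f-f_r)\|_E$.

(c) The matrix elements of $[\Theta^{0\nu}(x),F]$ are tempered and vanish for $|\bx|>c+|x^0|$. Hence (A4) extends to $\chi=1$ and all Schwartz functions $\alpha$, with the factor $\int\alpha$ on the left. One has $\int\zeta_\nu(\by)\phi(x-\by)\,d^3y=\zeta_\nu(\bx)\alpha(x^0)$ with $\alpha$ even and $\int\alpha=1$. This differs from $\zeta_\nu(x)\alpha(x^0)$ by a constant vector times $x^0\alpha(x^0)$, which does not contribute. For the last formula insert $F=A_r$, note that $|\by|\ge2r$ contributes negligibly, and let $r\to\infty$.
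\end{proof}

\subsection{The results}

\begin{Def} Let $s>4$, $L\ge1$. A \textbf{weight of type} $(s,L)$ is an integrable function $f>0$ on $\R^4$ with $f(x)\le(1+|x-y|/L)^sf(y)$ for all $x,y$.
\end{Def}

An example is $(1+|x|/L)^{-s}$. Note that $t^{\mu\nu}(f)$ is the average of $\Theta^{\mu\nu}$ with the positive function $f*\phi$.

\begin{St}{Theorem}\label{DEC} Consider a massive theory, and let $E>0$, $s>4$. There are $L_0$ and $c_0>0$ such that for every weight $f$ of type $(s,L)$ with $L\ge L_0$, every $\psi\in\cH_E$, and all $a,b\in\overline{V}_+$
$$a_\mu b_\nu\,\langle\psi,t^{\mu\nu}(f)\psi\rangle\;\ge\;c_0\,a^0b^0\int f(x)\|h(x)\psi\|^2dx\;\ge\;0.$$
Moreover, for every counter $C$ there is $c$, independent of $f$ and $\psi$, with
$$\int f(x)|\langle\psi,C(x)\psi\rangle|\,dx\le c\,\langle\psi,t^{00}(f)\psi\rangle.$$
\end{St}

The maximal achronal sets are the graphs $\{(\tau(\bx),\bx)\}$ of the $1$-Lipschitz functions $\tau$ on $\R^3$. An \textbf{achronal region} $\Delta$ is a subset of such a graph whose projection $\Delta'\subset\R^3$ is Lebesgue measurable. The \textbf{flux} of a current $j=(j^0,\mathbf j)$ through $\Delta$ is
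$$\int_{\Delta'}(j^0-\mathbf j\nabla\tau)(\tau(\bx),\bx)\,d^3x.$$
It does not depend on the graph containing $\Delta$, since two Lipschitz functions have equal gradients almost everywhere on the set where they coincide. It is Poincar\'e invariant, being the integral over $\Delta$ of the $3$-form dual to $j$.

\begin{St}{Theorem}\label{LOC} Consider a massive theory, and let $s>4$. There is a smooth conserved Poincar\'e covariant current $J(\psi,x)$, quadratic in $\psi\in\cD$, with the following properties.

\emph{(a)} For $\psi\perp\Omega$ its flux through the achronal region $\Delta$ equals $\langle\psi,T(\Delta)\psi\rangle$, where $T$ is a normalized POM in $\Omega^\perp$ on every maximal achronal set. It satisfies \emph{(i)}, and \emph{(ii)} for all achronal Borel sets $\Delta$.

\emph{(b)} For every $E$ there are $\beta<1$ and $c$ such that for all $\psi\in\cH_E$ and $x\in\R^4$ one has $|\mathbf J|\le\beta J^0$ and
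$$c^{-1}J^0(\psi,x)\le\int(1+|y-x|)^{-s}\langle\psi,h^2(y)\psi\rangle\,dy\le c\,J^0(\psi,x).$$

\emph{(c)} For every $E$ and every counter $C$ there is $c$ with $|\langle\psi,C(x)\psi\rangle|\le c\,J^0(\psi,x)$ for all $\psi\in\cH_E$ and $x\in\R^4$.
\end{St}

Since $h^2$ is a positive counter, (b) and (c) are the precise form of (iii).

\section{Local Units}\label{SU}

Fix a finite set $\mathcal C$ of counters which is stable under adjoints and contains the $t^{\mu\nu}$. Put $r_k:=10^k$. We construct counters $v_k$ which respond whenever a smaller counter does.

\begin{St}{Lemma}\label{UN} There are self-adjoint counters $v_k$, $k\ge1$, with $\|v_k\|\le1$ and $\spe v_k\subset\{|p|\le2^{-k}m\}$ such that the following holds for $Q_k:=I-v_k$.

\emph{(a)} The norm distance of $v_k$ from $\cR_{r_k+r}$ is negligible in $r$, uniformly for $r\ge r_k/10$.

\emph{(b)} For every $E$, $\|A(x)Q_k\|_E$ is negligible in $r_k$, uniformly for $|x|\le r_k/5$ and $A\in\mathcal C\cup\{v_1,\dots,v_{k-1}\}$.
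\end{St}

\begin{proof} Let $\phi_k(x):=2^{-4k}\phi(2^{-k}x)$. We take $v_k:=u_k(\phi_k)-\omega(u_k)I$ with a projection $u_k\in\cR_{r_k}$. Whatever $u_k$ is, everything except (b) holds. In particular $v_k\Omega=0$ by the mass gap.

Suppose that $v_1,\dots,v_{k-1}$ are given, and put $r:=r_k$. For each $A$ in (b) choose $A'\in\cR_{r/5}$ of polynomially bounded norm such that all $\|A-A'\|_E$ are negligible. Put
$$S:=\sum_A\int_{|y|\le r/2}(A'^*A')(y)\,dy\in\cR_r,\qquad\eta:=\omega(S)^{1/2}+e^{-r},$$
and $u_k:=1_{]\eta,\infty[}(S)$. Since $A\Omega=0$, $\eta$ is negligible. Moreover $\omega(u_k)\le\omega(S)/\eta\le\eta$ and $S(I-u_k)\le\eta$.

Let $A'':=A'(f_0)$ with one $f_0$ for all $A$. Then $\|A-A''\|_E$ is negligible. For $|x|\le2r/5$ the Cauchy-Schwarz inequality gives
$$\|A''(x)(I-u_k)\|\le\|f_0\|_2\,\eta^{1/2}+\|A'\|\int_{|y|>r/10}|f_0|=\negl.$$
The integral of $\phi_k$ over $|y|>r/5$ is negligible. Hence $\|A''(x)Q_k\|$ is negligible for $|x|\le r/5$. As $Q_k\cH_E\subset\cH_{E+m}$, (b) follows.
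\end{proof}

Let $\cA$ be the smallest $*$-algebra which contains $\mathcal C$ and all $v_k$ and is stable under smearing with Schwartz functions. It consists of counters and is stable under translations and derivatives. For each $A\in\cA$ there is $\varepsilon>0$ such that $\|A(x)Q_k\|_E$ is negligible in $r_k$, uniformly for $|x|\le\varepsilon r_k$. Indeed, this property survives sums, products, and smearing.

Put $\Pi_1:=I$ and $\Pi_j:=Q_1\cdots Q_{j-1}$. Then $\|\Pi_j\|\le2^j$, $\spe\Pi_j\subset\{|p|\le m\}$, and
\begin{equation}\label{TEL}
I=\sum_{i<j}\Pi_iv_i+\Pi_j.
\end{equation}
Multiplying by $Q_j$ one sees that $\|\Pi_{j+1}-Q_j\|_E$ is negligible in $r_j$. For $A\in\cA$ and $M>0$ put
$$A_{ij}:=\Pi_i^*A\Pi_j,\quad\|A\|_{E,M}:=\sum_{i,j}(r_ir_j)^M\|A_{ij}\|_E,\quad\nu_M(\psi):=\sum_jr_j^{-M}\|v_j\psi\|.$$
A family of elements $A$ of $\cA$, depending on a length $d\ge1$, is said to have \textbf{size} $d$ if the transfers lie in a fixed compact set and, for every $E$, $\|A\|_E$ is bounded and $\|AQ_j\|_E+\|A^*Q_j\|_E$ is negligible in $r_j$, uniformly for $r_j\ge d$.

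\begin{St}{Lemma}\label{EX} \emph{(a)} For $A\in\cA$ one has $\|A\|_{E,M}<\infty$ and $A=\sum_{i,j}v_iA_{ij}v_j$. Hence for $\psi,\psi'\in\cH_E$
$$\|A\psi\|\le\|A\|_{E+m,M}\,\nu_M(\psi),\qquad|\langle\psi',A\psi\rangle|\le\|A\|_{E+m,M}\,\nu_M(\psi')\nu_M(\psi).$$

\emph{(b)} For a family of size $d$, $\|A\|_{E,M}$ is polynomially bounded in $d$. It is negligible in $d$ if $\|A\|_{E+m}$ is.

\emph{(c)} For $A,A'\in\cA$ the following holds in every seminorm $\|\cdot\|_{E,M}$. The map $x\mapsto A(x)$ is smooth and polynomially bounded. The operators $AQ_k$, $Q_kA$ are negligible in $r_k$. The commutator $[A(\by),A']$ is negligible in $|\by|$, and uniformly so for $A'=v_j$, $|\by|\ge r_j^2$.
\end{St}

\begin{proof} Consider a family of size $d$. Always $\|A_{ij}\|_E\le2^{i+j}\|A\|_{E+m}$. Let $n:=\max\{i,j\}$ and $r_{n-1}\ge d$. Then $A\Pi_n$ and $A^*\Pi_n$ are negligible in $r_n$ on every $\cH_{E'}$, and hence so is $\|A_{ij}\|_E$. Summation gives $\|A\|_{E,M}\le c\,d^{2M+1}\|A\|_{E+m}+\negl$. This proves (b) and the finiteness in (a). By Eq.\,\eqref{TEL} the partial sums in (a) are $(I-\Pi_n^*)A(I-\Pi_n)$, which tend to $A$. Finally (c) is (b) for the sizes $c(1+|x|)$, $r_{k+1}$, and $|\by|^2$, using (\ref{AL})(a) and (\ref{UN}).
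\end{proof}

\section{Estimates with an Additive Error}\label{SA}

In this section $r:=r_k$, $w:=v_k^2$, and $\psi\in\cH_E$ is a unit vector. Negligible means negligible in $r$, uniformly in $\psi$.

\subsection{A consequence of the spectrum condition} The following argument is the one behind the gradient bounds for canonical fields, cf.\ Herbst 1976 \cite{H76}.

\begin{St}{Lemma}\label{GR} The function $a(x):=\langle\psi,w(x)\psi\rangle$ satisfies $\|a(0,\cdot)\|_{L^6(\R^3)}\le c\,r^{3/2}$.
\end{St}

\begin{proof} Let $G:=H\pm P^j\ge0$ and $Y:=\int f(\bx)w(\bx)\,d^3x$ with real $f\in C_c^\infty(\R^3)$. The commutator $[G,w]$ arises from $w$ by smearing with a fixed Schwartz function. So it is bounded, and $\int\|[w(\bx),[G,w]]\|\,d^3x\le cr^3$ by (\ref{UN})(a). Hence $\|[Y,[Y,G]]\|\le cr^3\|f\|_2^2$. Taylor's formula yields
$$0\le\langle e^{i\lambda Y}\psi,Ge^{i\lambda Y}\psi\rangle\le2E+\lambda\langle\psi,i[G,Y]\psi\rangle+c\lambda^2r^3\|f\|_2^2$$
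for all real $\lambda$. Therefore $|\int f\,(\partial_0\mp\partial_j)a\,d^3x|\le cr^{3/2}\|f\|_2$, and so $\|\nabla a(0,\cdot)\|_2\le cr^{3/2}$. For a local field $F$ one has $w(\bx)F\Omega=[w(\bx),F]\Omega\to0$ as $|\bx|\to\infty$. Thus $a(\bx)\to0$, and the Sobolev inequality applies.
\end{proof}

\subsection{Annihilators} Put $\delta:=r^{-5}$ and $D:=\{p:p^0<|\bp|-\delta\}$. Take a partition of unity of $\R^4$ by the lattice translates of one test function whose support has diameter at most $1/2$, and scale it by $\delta$. Let $\hat f_i$ be those members whose support meets $D\cap\{|p|\le2m\}$. Put
$$\cB_k:=\{w(f_i)\}_i\subset\cA.$$
This set has at most $c\delta^{-4}$ elements, of uniformly bounded norm. For every $B\in\cB_k$ there is a lightlike $\ell=(1,\mathbf e)$ with
\begin{equation}\label{ANN}
\ell\cdot p\le-\delta/2\quad\text{for }p\in\spe B.
\end{equation}
For $R>0$ put $n(A):=\big(\int e^{-2|x|/R}\|A(x)\psi\|^2dx\big)^{1/2}$.

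\begin{St}{Lemma}\label{HE} For every $\varepsilon>0$ there are $c$ and $k_0$ such that for $k\ge k_0$ and $r^{30}\le R\le r^{60}$
$$n(v_{k-1})\le\varepsilon\,n(v_k)+c\,r^2\sum_{B\in\cB_k}n(B)+\negl.$$
\end{St}

\begin{proof} Negligible summands are omitted throughout. Define $\xi_A\in L^2(\R^4,\cH)$ by $\xi_A(x):=e^{-|x|/R}A(x)\psi$, so that $\|\xi_A\|=n(A)$. Let $V(a)=e^{iP_V\cdot a}$ be the shift of the argument by $a$. Then
\begin{equation}\label{SH}
\|V(a)\xi_A-\xi_{A(a)}\|\le2|a|R^{-1}n(A)\quad\text{for }|a|\le R.
\end{equation}
Put $n:=n(v_k)$ and $\xi:=\xi_w$, so that $\|\xi\|\le n$. Let $\mu$ be the spectral measure of $P_V$ in $\xi$, and $b:=\mu(D)^{1/2}$.

(a) {\it The mass outside the cone.} By Eq.\,\eqref{SH}, $\hat f_i(P_V)\xi$ differs from $\xi_{w(f_i)}$ by at most $cn/(\delta R)$. The same estimate for $w=w(f_0)$ gives $\mu\{|p|>2m\}^{1/2}\le cn/R$. Since $\delta^{-5}/R\le r^{-5}$,
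$$b\le\sum_{B\in\cB_k}n(B)+cr^{-5}n.$$

(b) {\it Very small momenta.} Put $F(a):=\langle\xi,V(a)\xi\rangle=\int e^{ip\cdot a}d\mu$ and
$$F_1(a):=\int e^{-2|x|/R}\langle v_k(x)\psi,w(x+a)v_k(x)\psi\rangle\,dx\in[0,n^2].$$
For $|a^0|\le r$ and $|\mathbf a|\ge4r$ the commutator $[v_k,w(a)]$ is negligible. So Eq.\,\eqref{SH} gives
\begin{equation}\label{FF}
|F(a)-F_1(a)|\le cn^2\big(1_{\{|\mathbf a|\le4r\}}+|a|/R\big)\quad\text{for }|a^0|\le r.
\end{equation}
Let $\gamma_\kappa$ be the probability density on $\R^3$ with Fourier transform $e^{-\bp^2/\kappa^2}$. It satisfies $\gamma_\kappa\le c\kappa^3$ and $\|\gamma_\kappa\|_{6/5}=c\kappa^{1/2}$. By (\ref{GR}), applied to the vectors $v_kW(-x)\psi\in\cH_{E+m}$, one has $\int\gamma_\kappa(\mathbf a)F_1(\mathbf a)\,d^3a\le cr^{3/2}\kappa^{1/2}n^2$. The choice $\kappa=r^{-4}$ and Eq.\,\eqref{FF} yield
$$\mu\{|\bp|\le r^{-4}\}\le cr^{-1/2}n^2.$$

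(c) {\it Small momenta.} This step is a variant of the cluster estimate of Araki, Hepp, Ruelle 1962 \cite{AHR62}. The odd function $\varphi(\lambda):=\lambda\operatorname{sinc}^4(\lambda/4)$ has a bounded, purely imaginary Fourier transform supported in $[-1,1]$. Since $F_1$ is real, Eq.\,\eqref{FF} gives for $r^{-4}\le\kappa\le r^{-1}$
$$\int\varphi(rp^0)\,e^{-\bp^2/\kappa^2}d\mu\le cn^2\big((r\kappa)^3+(R\kappa)^{-1}\big).$$
The integrand is negative only for $p^0<0$. There either $p\in D$ or $|p^0|\le\delta$. So the negative part contributes at most $cb^2+r\delta n^2$ in modulus. On
$$S_\kappa:=\{p\notin D:\kappa/2<|\bp|\le\kappa,\ p^0\le1/r\}$$
one has $p^0\ge\kappa/4$, and the integrand is at least $r\kappa/(8e)$. Hence
$$\mu(S_\kappa)\le cn^2\big((r\kappa)^2+\delta/\kappa+(Rr\kappa^2)^{-1}\big)+cb^2/(r\kappa).$$
Let $0<\theta<1$. If $k$ is large, then $p\notin D$ and $p^0\le\theta/2r$ imply $|\bp|\le\theta/r$. Summing over $\kappa=2^{-i}\theta/r\ge r^{-4}$ and using (b) one obtains, with $c$ independent of $\theta$,
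$$\mu\{p\notin D:p^0\le\theta/2r\}\le c(\theta^2+r^{-1/2})n^2+cr^3b^2.$$

(d) {\it Hegerfeldt's argument.} The functions $\Phi(\lambda)=\int\alpha(\tau)e^{i\tau\lambda}d\tau$ with $\alpha\in C_c^\infty(]-\frac15,\frac15[)$ are dense in $C_0([-1,\infty[)$. Indeed, the Fourier transform of a finite measure on $[-1,\infty[$ annihilating them vanishes on an interval and extends analytically to the upper half-plane. So it is zero. Choose $\Phi$ with $\Phi(0)=1$, $|\Phi|\le2$ on $[-1,\infty[$, and $|\Phi|\le\theta$ on $[\theta/2,\infty[$.

Let $A:=v_{k-1}$. By (\ref{UN})(b), $Aw(a)-A$ is negligible on $\cH_E$ for $|a|\le r/5$. So by Eq.\,\eqref{SH}, multiplication by $A(x)$ maps $V(a)\xi$ to $\xi_A$ up to an error $nr/R$. Integrate over $a=(r\tau,0)$ against $\alpha(\tau)$. Since $\|A\|\le1$,
$$n(A)\le\|\Phi(rP_V^0)\xi\|+c_\theta nr/R.$$
Outside $D$ one has $rp^0\ge-1$. Thus (c) yields
$$\|\Phi(rP_V^0)\xi\|^2\le c(\theta^2+r^{-1/2})n^2+c_\theta r^3b^2.$$
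Insert (a), choose $\theta$ small, and then $k_0$ large.
\end{proof}

\subsection{Annihilators and the energy density}

\begin{St}{Lemma}\label{BO} $\|B\psi\|\le c\,r^{49}\sup_{|y|\le r^{12}}\|h(y)\psi\|+\negl$ for all $B\in\cB_k$.
\end{St}

\begin{proof} Boost $B$ along the direction $\mathbf e$ from Eq.\,\eqref{ANN}, in the sense which multiplies $\ell\cdot p$ by $e^\rho$. The energy transfer of the boosted operator $B_\rho$, $\rho\ge0$, is at most $m-e^\rho\delta/4$. Hence $B_{\rho_0}\psi=0$ for some $\rho_0$ with $e^{\rho_0}\le cr^5$.

The operator $B^*B$ has negligible distance from a self-adjoint $F\in\cR_{r^6}$. For $0\le\rho\le\rho_0$ one has $F_\rho\in\cR_{cr^{11}}$. Put $G:=\int_{|\by|\le r^{12}}(\mathbf e\by)\,h(\by)\,d^3y$ and $\beta:=\max_{0\le\rho\le\rho_0}\|B_\rho\psi\|$. By (\ref{AL})(c)
$$\big|\tfrac d{d\rho}\langle\psi,F_\rho\psi\rangle\big|\le2\|G\psi\|\,\|F_\rho\psi\|+\negl\le c\,\|G\psi\|\,\beta+\negl.$$
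Integrating backwards from $\rho_0$ one gets $\beta^2\le c\rho_0\|G\psi\|\beta+\negl$. Hence $\beta\le c\rho_0\|G\psi\|+\negl$, and the claim follows.
\end{proof}

Put $\cZ_k:=\cB_{k+1}\cup\dots\cup\cB_{2k}$ and $N:=300$. What matters below is that $N$ does not depend on $M$.

\begin{St}{Proposition}\label{ADD} Let $E,M>0$. There is $c$ such that for all $k$, all $\psi\in\cH_E$, and both $\cZ=\cZ_k$ and $\cZ=\{h\}$
$$\|v_k\psi\|\le c\,r_k^N\sum_{Z\in\cZ}\sup_{|y|\le r_k^N}\|Z(y)\psi\|+c\,r_k^{-M}\|\psi\|.$$
\end{St}

\begin{proof} We may assume that $k$ is large and $\|\psi\|=1$. Apply (\ref{HE}) with $R=r_k^{60}$ and $\varepsilon=10^{-M-120}$ at the indices $k+1,\dots,2k$. Since $n(v_{2k})\le cR^2$,
$$n(v_k)\le c\,r_k^{-M}+c\,r_k^4\sum_{B\in\cZ_k}n(B).$$
From $v_k=v_k(f_0)$ one has $\|v_k\psi\|\le c\,n(v_k)+\negl$. Further $n(B)\le cR^2\sup_{|y|\le R^2}\|B(y)\psi\|+\negl$. This proves the first case, with $124$ in place of $N$. The second follows by (\ref{BO}), as $\cZ_k$ has at most $cr_k^{40}$ elements.
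\end{proof}

\section{The Energy Density Controls All Counters}\label{SC}

The local units now remove the additive error. For $s>4$ put
$$[A]_\psi:=\Big(\int(1+|y|)^{-s}\|A(y)\psi\|^2dy\Big)^{1/2}.$$
Note that $[A(x)]_\psi=[A]_{W(-x)\psi}\le(1+|x|)^{s/2}[A]_\psi$.

\begin{St}{Proposition}\label{HOM} Let $E>0$, $s>4$. There are $M$, $k$, $c$ such that for all $\psi\in\cH_E$
$$\nu_M(\psi)\le c\,[h]_\psi\qquad\text{and}\qquad\nu_M(\psi)\le c\sum_{B\in\cZ_k}[B]_\psi.$$
\end{St}

\begin{proof} Put $N':=N(5+s/2)$ and $M:=N'+1$. For the moment $k$ is arbitrary. Let $l:=(N+1)k$ and let $\cZ$ be either set in (\ref{ADD}). Apply (\ref{ADD}), with $M(N+2)$ in place of $M$, to $v_l\psi\in\cH_{E+m}$. The last term becomes $c\,r_k^{-M}r_l^{-M}\|v_l\psi\|\le c\,r_k^{-M}\nu_M(\psi)$.

By (\ref{UN})(b) the operators $v_kQ_l$ and $Z(y)Q_l$, for $Z\in\cZ$ and $|y|\le r_k^N$, have size $r_{l+1}$ and negligible norm on every $\cH_{E'}$. By (\ref{EX}) they map $\psi$ to vectors of norm $\negl\cdot\nu_M(\psi)$. So $v_l$ may be dropped from the other terms, and
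$$\|v_k\psi\|\le c\,r_k^N\sum_{Z\in\cZ}\sup_{|y|\le r_k^N}\|Z(y)\psi\|+c\,r_k^{-M}\nu_M(\psi).$$
Replace $\psi$ by $W(-x)\psi$ and take the norm of $L^2((1+|x|)^{-s}dx)$. Since $Z=Z(f_0)$, the supremum is at most $\int\sup_{|y|\le r_k^N}|f_0(z-y)|\,\|Z(x+z)\psi\|\,dz$. The norm of this function is at most $c\,r_k^{N(4+s/2)}[Z]_\psi$. With $\bar\nu:=\sum_jr_j^{-M}[v_j]_\psi<\infty$ we get for all $k$
\begin{equation}\label{VK}
[v_k]_\psi\le c\,r_k^{N'}\sum_{Z\in\cZ}[Z]_\psi+c\,r_k^{-M}\bar\nu.
\end{equation}
For $A\in\{h,v_1,\dots,v_{k-1}\}$ write $A=Av_k+AQ_k$. By (\ref{UN}) and (\ref{EX}),
\begin{equation}\label{LOW}
[A]_\psi\le c\,[v_k]_\psi+o(1)\,\bar\nu
\end{equation}
as $k\to\infty$, uniformly in $A$ and $\psi$.

Estimate the terms $j<k$ of $\bar\nu$ by Eq.\,\eqref{LOW}. Estimate the terms $j\ge k$ by Eq.\,\eqref{VK} with $\cZ=\{h\}$, followed by Eq.\,\eqref{LOW} for $h$. As $M>N'$, this gives $\bar\nu\le c\,[v_k]_\psi+o(1)\bar\nu$ with $c$ independent of $k$. Insert Eq.\,\eqref{VK} once more and fix $k$ so large that the multiples of $\bar\nu$ on the right can be absorbed. Finally $\nu_M(\psi)\le c\bar\nu$, because $v_j=v_j(f_0)$.
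\end{proof}

We use the following result of Buchholz 1990 \cite[Lemma 2.2]{B90}. {\it Let $B$ be bounded with $\int\|[B,B^*(\bx)]\|\,d^3x<\infty$, and let $\spe B$ be a compact subset of a half-space $\{\ell\cdot p<0\}$, $\ell\in\overline V_+$. Then $\int\|B(\bx)\psi\|^2d^3x\le c\|\psi\|^2$ on $\cH_E$.} It applies to the elements of $\cZ_k$.

\begin{St}{Corollary}\label{COR} Let $E>0$, $s>4$. There are $M,c$ such that the following holds for all $\psi,\psi'\in\cH_E$ and $A\in\cA$.

\emph{(a)} $\int f(x)\,\nu_M(W(-x)\psi)^2dx\le c\int f(x)\|h(x)\psi\|^2dx$ for all weights $f$ of type $(s,L)$, $L\ge1$.

\emph{(b)} $\int|\langle\psi',A(\bx)\psi\rangle|\,d^3x\le c\,\|A\|_{E+m,M}\|\psi'\|\,\|\psi\|$.

\emph{(c)} $\int\langle\psi',h(\bx)\psi\rangle\,d^3x=\langle\psi',H\psi\rangle$.
\end{St}

\begin{proof} (a) Use the first inequality of (\ref{HOM}) with $s+5$ in place of $s$, and $f(x-y)\le(1+|y|)^sf(x)$. --- (b) The second inequality and Buchholz's result give $\int\nu_M(W(-\bx)\psi)^2d^3x\le c\|\psi\|^2$. Apply (\ref{EX})(a). --- (c) By (\ref{AL})(c) and $h\Omega=0$ one has $\int\langle h(\bx)\psi',F\Omega\rangle\,d^3x=\langle H\psi',F\Omega\rangle$ for local fields $F$. Only the component of $F\Omega$ in $\cH_{E+m}$ enters. These components are dense, and (b) applies.
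\end{proof}

Any given counter $C$ may be included in $\mathcal C$. So (\ref{EX})(a), (\ref{HOM}), and (\ref{COR})(a) show for every counter $C$, all $\psi\in\cH_E$, and all weights $f$ as above
\begin{equation}\label{CTR}
\begin{gathered}
|\langle\psi,C\psi\rangle|\le c\,[h]_\psi^2,\\
\int f(x)\big(|\langle\psi,C(x)\psi\rangle|+\|C(x)\psi\|^2\big)dx\le c\int f(x)\|h(x)\psi\|^2dx.
\end{gathered}
\end{equation}

\section{The Dominant Energy Condition}\label{SD}

We prove (\ref{DEC}). Its last assertion follows from the first by Eq.\,\eqref{CTR}. Assume that the first is false. Then there are weights $f_n$ of type $(s,L_n)$ with $L_n\to\infty$, vectors $\psi_n\in\cH_E$, and $a_n,b_n\in\overline V_+$ with $a_n^0=b_n^0=1$, such that the functionals
$$\sigma_n(A):=\int f_n(x)\langle\psi_n,A(x)\psi_n\rangle\,dx,\qquad A\in\cA,$$
satisfy $a_{n\mu}b_{n\nu}\sigma_n(t^{\mu\nu})<\frac1n\sigma_n(h^2)$. By Eq.\,\eqref{CTR} this forces $\sigma_n(h^2)\neq0$. Rescale $\psi_n$ so that $\sigma_n(h^2)=1$. By (\ref{COR})(a) and (\ref{EX})(a) there is $M$ with
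\begin{equation}\label{BD}
\int f_n(x)|\langle\psi_n,A(x)\psi_n\rangle|\,dx+\sigma_n(A^*A)^{1/2}\le c\|A\|_{E+m,M},\qquad\sigma_n(v_j^2)\le c\,r_j^{2M}.
\end{equation}
Pass to limits $\sigma$, $a$, $b$ along a free ultrafilter. Then $\sigma$ is a positive functional on $\cA$ with
\begin{equation}\label{ABS}
\sigma(h^2)=1,\qquad a_\mu b_\nu\,\sigma(t^{\mu\nu})\le0,\qquad a,b\in\overline V_+\setminus\{0\}.
\end{equation}
It is translation invariant by Eq.\,\eqref{BD}, because $f_n(x-y)/f_n(x)\to1$ uniformly in $x$.

\subsection{The representation of the limit} Let $\cK$ be the Hilbert space generated by vectors $|A\rangle$, $A\in\cA$, with $\langle A|A'\rangle:=\sigma(A^*A')$. Put $\pi(A)|A'\rangle:=|AA'\rangle$ and $V(x)|A\rangle:=|A(x)\rangle$. By Eq.\,\eqref{BD} and (\ref{EX})(c), $V(x)=e^{iP_V\cdot x}$ is a continuous unitary group, $|A(f)\rangle=\hat f(P_V)|A\rangle$, and
\begin{equation}\label{AU}
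|A\rangle=\lim_k\pi(A)|v_k\rangle=\lim_k\pi(v_k)|A\rangle.
\end{equation}
The series in (\ref{EX})(a) may be inserted termwise into $\sigma(A)$ and $|A\rangle$, since by Eq.\,\eqref{BD} the convergence is uniform in $n$. An operator with energy transfer below $-E$ annihilates $\cH_E$. Therefore $P_V^0\ge-E$.

Let $\cK_e$ be the spectral subspace $|P_V|\le e$ and $\cK_\infty:=\bigcup_e\cK_e$.

\begin{St}{Lemma}\label{REP} $\pi$ extends to a $*$-representation on $\cK_\infty$. For every $e$ there are $E',M',k,c$ such that for $\xi,\xi'\in\cK_e$ and $A\in\cA$

\emph{(a)} $\|\pi(A)\xi\|\le\|A\|_{E'}\|\xi\|$,

\emph{(b)} $\int|\langle\xi',\pi(A(\by))\xi\rangle|\,d^3y\le c\|A\|_{E',M'}\|\xi'\|\,\|\xi\|$,

\emph{(c)} $\xi=0$, if $\pi(B(y))\xi=0$ for all $B\in\cZ_k$ and $y\in\R^4$.
\end{St}

\begin{proof} Every vector of $\cK_e$ is a limit of vectors $|A'\rangle$ with $\spe A'\subset\{|p|\le e+1\}$. For such $A'$ the vectors $A'W(-x)\psi_n$ lie in $\cH_{E+e+1}$. Apply to them the definition of $\|A\|_{E'}$, then (\ref{COR})(b), and then the second inequality of (\ref{HOM}), and integrate against $f_n$. The functions $y\mapsto\sigma_n(A''^*A(y)A')$ are uniformly bounded together with their derivatives. So they converge locally uniformly, and the inequalities pass to the limit. This gives the extension, (a), (b), and
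$$\|\pi(v_j)\xi\|^2\le c_j\sum_{B\in\cZ_k}\int(1+|y|)^{-s}\|\pi(B(y))\xi\|^2dy$$
for all $j$. By Eq.\,\eqref{AU} the contractions $\pi(v_j)$ tend strongly to $I$, whence (c).
\end{proof}

By (\ref{REP})(b) the integrals
$$\hat P^\nu:=\int\pi(t^{0\nu}(\by))\,d^3y$$
define symmetric forms, bounded on every $\cK_e$. They are invariant under spatial translations, and under time translations since $t$ is conserved. So they are self-adjoint operators commuting with $V$. By (\ref{AL})(c), $[\hat P^\nu,\pi(A)]=[P_V^\nu,\pi(A)]$. Hence
$$q:=\hat P-P_V$$
commutes with $V$ and $\pi(\cA)$, and therefore with $\hat P$. Thus the components of $q$ commute, as do those of $\hat P$. The joint spectral measure $\sE$ of $q$ commutes with $V$ and $\pi(\cA)$. Let $\Sigma$ be the joint spectrum of $\hat P$.

{\it The spectrum of $q$ is a compact subset of $\Sigma$.} Indeed, if $\sE(\Delta)\neq0$, then by Eq.\,\eqref{AU} $\sE(\Delta)|v_k\rangle\ne0$ for all large $k$. These vectors lie in $\cK_m$, where $q$ is bounded, and their $P_V$-spectrum shrinks to $\{0\}$. In particular $\hat P^0$ is bounded below.

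\subsection{The spectrum condition} The limit $\sigma$ need not be Lorentz invariant. We use boosts cut off at a large distance.

\begin{St}{Lemma}\label{SP} $\Sigma\subset V_+$.
\end{St}

\begin{proof} (a) Write $t^{\mu\nu}[f]:=\int f(\by)\pi(t^{\mu\nu}(\by))\,d^3y$. By (\ref{REP})(b) its norm on $\cK_e$ is at most $c\|f\|_\infty$. Let $\chi\in C_c^\infty(\R^3)$ be real and equal to $1$ near $0$. Put $\gamma(\by):=y^1\chi(\by/R)$ and $G:=t^{00}[\gamma]$. Conservation and symmetry of $t$ give
$$i[\hat P^0,G]=t^{0j}[\partial_j\gamma],\qquad i[\hat P^j,G]=t^{00}[\partial_j\gamma].$$
On every $\cK_e$ these operators are bounded uniformly in $R$. As $R\to\infty$ they tend weakly to the components of $X(\hat P)$, where $X(p):=(p^1,p^0,0,0)$ is the vector field of a boost.

The double commutators are bounded uniformly in $R$, too. Indeed, for $f:=\partial_j\gamma$, (\ref{AL})(c) and conservation yield
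\begin{multline*}
i[G,t^{0\nu}[f]]=t^{l\nu}[\partial_l(f\gamma)]\\
+i\iint f(\by)\big(\gamma(\by+\bz)-\gamma(\by)\big)\,\pi\big([h(\bz),t^{0\nu}](\by)\big)\,d^3y\,d^3z.
\end{multline*}
The functions $\nabla\gamma$ and $\nabla(f\gamma)$ are bounded uniformly in $R$. So the norm of the double integral is at most $c\int|\bz|\,\|[h(\bz),t^{0\nu}]\|_{E',M'}\,d^3z$, which is finite by (\ref{EX})(c).

(b) Let $\varphi\in C_c^\infty(\R^4)$ be real and nonnegative on $\Sigma$, and put $Y:=\varphi(\hat P)\ge0$. Write $Y$ as a Fourier integral and use Duhamel's formula for $[G,e^{ia\cdot\hat P}]$. By (a), $i[Y,G]$ tends weakly to $(X\varphi)(\hat P)$, and $[G,[G,Y]]$ is bounded uniformly in $R$ on every $\cK_e$. Since $q$ is bounded, $Y$ vanishes on $\cK_e^\perp$ for some $e$. So both commutators are unchanged if $G$ is replaced by its compression $G'$ to $\cK_{e+2m}$, which is bounded and self-adjoint. Expand $e^{-i\lambda G'}Ye^{i\lambda G'}\ge0$ to second order and let $R\to\infty$. One obtains
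$$\varphi+\lambda X\varphi+c\lambda^2\ge0\quad\text{on }\Sigma,\text{ for all }\lambda\in\R.$$
Hence $X\varphi$ vanishes at every zero of $\varphi$ in $\Sigma$.

(c) It follows that $\Sigma$ is invariant under the flow of $X$, by the argument of Bony 1969 \cite{B69}. Let $p(\rho)$ be an integral curve starting in $\Sigma$, let $d(\rho)$ be its squared Euclidean distance from $\Sigma$, and let $p_*\in\Sigma$ be a nearest point. Apply (b) to the squared Euclidean distance from $p(\rho)$ minus $d(\rho)$, cut off outside a large ball. This shows that $X(p_*)$ is orthogonal to $p(\rho)-p_*$. As $X$ is linear, the upper right derivative of $d$ is at most $2d$. So $d=0$ for $\rho\ge0$, and likewise for $\rho\le0$.

The same holds for all directions. Thus $\Sigma$ is Lorentz invariant. Since $\hat P^0$ is bounded below, $\Sigma\subset\overline V_+$.

(d) Choose $e$ such that $\cK_e$ contains the spectral subspace $|\hat P|\le1$, and take $\cZ_k$ from (\ref{REP})(c). For $B\in\cZ_k$ the operator $\pi(B(y))$ shifts $\hat P$ by elements of $\spe B$. By Eq.\,\eqref{ANN} this set has positive distance from $\overline V_+$. So all these operators annihilate a vector whose $\hat P$-spectrum is close enough to $0$, and such a vector is zero. Hence $0\notin\Sigma$. A closed Lorentz invariant set which avoids $0$ avoids the light cone.
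\end{proof}

\subsection{The stress-energy tensor of the limit}

\begin{St}{Lemma}\label{GAS} There is a nonzero positive measure $\lambda$ with compact support in $V_+$ such that $\sigma(t^{\mu\nu})=\int p^\mu p^\nu\,d\lambda(p)$.
\end{St}

\begin{proof} (a) Let $A,A'\in\cA$, let $\Delta\subset\R^4$ be a Borel set, and put $\xi_{ij}:=\sE(\Delta)\pi(A_{ij}^*)|v_i\rangle$. These vectors lie in a fixed $\cK_e$, and their norms are negligible in $r_ir_j$. Hence
$$\sigma_\Delta(A):=\sum_{i,j}\langle\xi_{ij}|v_j\rangle$$
is a complex measure in $\Delta$ with total mass $\sigma(A)$. It is real if $A=A^*$, and is supported in the spectrum of $q$. Inserting the series for $A^*$ one finds
$$\langle A^*|\sE(\Delta)V(\by)|A'\rangle=\sum_{i,j}\Big(\langle\xi_{ij}|\pi(A'(\by))|v_j\rangle-\langle\xi_{ij}|[A'(\by),v_j]\rangle\Big).$$
By (\ref{REP})(a),(b) and (\ref{EX})(c), the $L^1(\R^3)$-norm of the summand is at most $\|\xi_{ij}\|$ times a power of $r_j$. Therefore
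$$(A^*,A')_\Delta:=\int\langle A^*|\sE(\Delta)V(\by)|A'\rangle\,d^3y$$
converges absolutely. This is a positive semidefinite hermitean form on $\cA$, since an integrable continuous function of positive type has nonnegative integral. For $A'=t^{0\nu}$ the summand integrates to $\langle\xi_{ij}|(\hat P^\nu-P_V^\nu)|v_j\rangle$. Thus
\begin{equation}\label{QQ}
(A^*,t^{0\nu})_\Delta=\int_\Delta p^\nu\,\sigma_{dp}(A).
\end{equation}

(b) Put $\tau^{\mu\nu}(\Delta):=\sigma_\Delta(t^{\mu\nu})$. By (\ref{SP}) these real measures have compact support in $V_+$. Eq.\,\eqref{QQ}, together with positivity and hermiticity of the form, gives
$$\tau^{00}\ge0,\qquad p^0\tau^{0j}=p^j\tau^{00}.$$
The functions $F^{\mu\nu,\alpha\beta}(y):=\langle t^{\mu\nu}|\sE(\Delta)V(y)|t^{\alpha\beta}\rangle$ are conserved in each index. So $\partial_lF^{lj,00}=-\partial_0F^{0j,00}=\partial_lF^{0j,0l}$. An integrable vector field on $\R^3$ without divergence has integral zero. Hence $(t^{lj},t^{00})_\Delta=(t^{0j},t^{0l})_\Delta$, which means $p^0\tau^{lj}=p^l\tau^{0j}$. Altogether $\tau^{\mu\nu}=p^\mu p^\nu\lambda$ with $\lambda:=(p^0)^{-2}\tau^{00}\ge0$.

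(c) Let $\Delta=\R^4$. If $\lambda=0$, then $(h,h)_\Delta=0$, and so $(h^2,h)_\Delta=0$ by the Cauchy-Schwarz inequality. But $|h\,h(\by)\rangle=\pi(h(\by))|h\rangle-|[h(\by),h]\rangle$ gives $(h^2,h)_\Delta=\langle h|q^0|h\rangle$. This is positive, as $\langle h|h\rangle=1$.
\end{proof}

By (\ref{GAS}), $a_\mu b_\nu\sigma(t^{\mu\nu})=\int(a\cdot p)(b\cdot p)\,d\lambda>0$. This contradicts Eq.\,\eqref{ABS} and completes the proof of (\ref{DEC}).\qed

\section{The Causal Localization}\label{SL}

The passage from a conserved current to a localization follows \cite{DM24}, \cite{CDM25}. Since our currents are uniformly timelike, no decay estimate is needed.

\begin{St}{Lemma}\label{FL} Let $j$ be a smooth conserved current with $|\mathbf j|\le\beta j^0$, $0<\beta<1$, and $\int j^0(t,\bx)\,d^3x=Q<\infty$ for all $t$. Then its flux through every maximal achronal set is $Q$.
\end{St}

\begin{proof} Let the set be the graph of $\tau$, and $d:=|\tau(0)|$. The field $\mathbf Y(\bx):=\int_0^{\tau(\bx)}\mathbf j(t,\bx)\,dt$ is locally Lipschitz with
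$$\operatorname{div}\mathbf Y=j^0(0,\bx)-(j^0-\mathbf j\nabla\tau)(\tau(\bx),\bx).$$
The last bracket is nonnegative. Testing with cutoff functions one sees that it suffices to show $\int_{R\le|\bx|\le2R}|\mathbf Y|=o(R)$. The integral of $j^0(t,\cdot)$ over the ball of radius $\rho+\beta|t|$ does not decrease with $|t|$. Hence
\begin{align*}
\int_{R\le|\bx|\le2R}|\mathbf Y|&\le\int_{|t|\le2R+d}\int_{|\bx|\ge\max\{R,|t|-d\}}j^0\,d^3x\,dt\\
&\le(4R+2d)\int_{|\bx|\ge(1-\beta)R-d}j^0(0,\bx)\,d^3x=o(R).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \emph{(\ref{LOC})}] Let $du$ be the invariant measure on the unit hyperboloid in $V_+$, and $\mathsf m:=\sqrt{P\cdot P}$. Choose real $\kappa,\kappa_n\in C_c^\infty(]0,\infty[)$ with $\int\kappa(u^0)^2du=1$ and $\sum_n\kappa_n^2=1$ on $[m,\infty[$, such that every bounded interval meets only finitely many of the supports. Put
$$K_n:=\kappa_n(\mathsf m)\,\kappa(H/\mathsf m)\,H^{-1/2},\qquad K_n\Omega:=0.$$
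This is a smooth function of $P$ with compact support. Its range lies in some $\cH_{E_n}$. Take $L_n\ge L_0(E_n)$ from (\ref{DEC}), and let $f_n$ be the multiple of $(1+|x|/L_n)^{-s}$ with integral $1$. The current
$$j_n^\mu(\psi,x):=\langle K_n\psi,\,t^{\mu0}(f_n)(x)\,K_n\psi\rangle$$
is smooth, conserved, and covariant under translations and rotations. By (\ref{DEC}) and Eq.\,\eqref{CTR} there is $c_n$ with
\begin{equation}\label{JN}
c_n^{-1}[h]^2_{K_n\psi}\le(j_n^0-|\mathbf j_n|)(\psi,0)\le j_n^0(\psi,0)\le c_n[h]^2_{K_n\psi}.
\end{equation}
So $|\mathbf j_n|\le\beta_nj_n^0$ everywhere, with $\beta_n<1$. By (\ref{COR})(c) and (\ref{FL}) its flux through every maximal achronal set is $\langle K_n\psi,HK_n\psi\rangle$.

We now average over the direction of time. Let $g_u\in SL(2,\mathbb C)$ map $(1,0,0,0)$ to $u$, and put
$$J(\psi,x):=\sum_n\int g_u\cdot j_n\big(W(g_u)^{-1}\psi,\;g_u^{-1}\cdot x\big)\,du.$$
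By rotation covariance the integrand does not depend on the choice of $g_u$. For $\psi\in\cH_E$ only finitely many $n$ and a compact set of $u$ contribute. Hence $J$ is smooth, conserved, and Poincar\'e covariant, and $|\mathbf J|\le\beta J^0$ on $\cH_E$ for some $\beta<1$.

(a) For $\psi\perp\Omega$ the flux of $J$ through a maximal achronal set is
$$\sum_n\int\langle\psi,\kappa_n(\mathsf m)^2\kappa(u\cdot P/\mathsf m)^2\psi\rangle\,du=\|\psi\|^2.$$
So the flux through $\Delta$ is a quadratic form on $\cD\cap\Omega^\perp$ with values in $[0,\|\psi\|^2]$. It defines $T(\Delta)$. Normalization, $\sigma$-additivity, and (i) extend to $\Omega^\perp$ by density.

We derive (ii) as in \cite{C24}. For Borel $\Delta$ the set $\Delta_\Lambda$ is analytic and hence measurable. The union of $\Delta$ and $\Lambda\setminus\Delta_\Lambda$ is disjoint and achronal. So it lies in a maximal achronal set, and $T(\Delta)+I-T(\Delta_\Lambda)\le I$.

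(b) We may take $x=0$. Consider the seminorm $\psi\mapsto[h]_\psi$. A smooth compactly supported function of $P$ is a Schwartz average of translations, and is therefore bounded for this seminorm.

On vectors of bounded energy the same holds for $W(g)^{-1}$, uniformly for $g$ in a compact subset of $SL(2,\mathbb C)$. Indeed, $W(g)hW(g)^{-1}$ is a linear combination of the operators $C^{\mu\nu}(\phi\circ g^{-1})$. Here $C^{\mu\nu}:=\Theta^{\mu\nu}(f)$, with $\hat f\in C_c^\infty(\{p\cdot p<m^2\})$ equal to $1$ on all sets $g\cdot\operatorname{supp}\hat\phi$. These are fixed counters, and $[C^{\mu\nu}]_\psi\le c[h]_\psi$ by Eq.\,\eqref{CTR}.

Put $K_{n,u}:=W(g_u)K_nW(g_u)^{-1}$. By Eq.\,\eqref{JN} it follows that on $\cH_E$ the density $J^0(\psi,0)$ is comparable to $\sum_n\int[h]^2_{K_{n,u}\psi}\,du$. This is at most $c[h]_\psi^2$. Conversely,
$$\psi-\langle\Omega,\psi\rangle\Omega=\sum_n\int(u\cdot P)K_{n,u}\,K_{n,u}\psi\,du$$
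and $[h]_\Omega=0$. So the Cauchy-Schwarz inequality gives $[h]_\psi^2\le c\sum_n\int[h]^2_{K_{n,u}\psi}\,du$.

(c) follows from (b) and Eq.\,\eqref{CTR}.
\end{proof}

\section{Discussion}

By \cite[(21)]{C24} every covariant family of normalized POM on the maximal achronal sets determines a covariant positive operator valued representation $F$ of the causal logic, with $F(\Delta^\wedge)=T(\Delta)$ for the completion $\Delta^\wedge$ of an achronal Borel set $\Delta$ with respect to the non-timelike relation. So by (\ref{LOC}) every massive theory carries such a representation on $\Omega^\perp$.

The mass gap and the tails of the averaging function cannot be dispensed with in (\ref{DEC}). If $\Theta^{00}(f)\ge0$ on $\cH_E$, then by the Cauchy-Schwarz inequality $\Theta^{00}(f)\Omega$ is orthogonal to $\cH_E$. For the free massless scalar field this excludes every $f$ with $\int f\ne0$, for every $E>0$. For the free scalar field of mass $m$ and $E>2m$ it excludes every $f\ne0$ of compact support, since $\hat f$ would vanish on an open set.

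The results have the following limits. The length $L_0$ is obtained by contradiction, and we have no estimate of its growth with $E$. The POM $T$ depends on the chosen averages. It locates a portion of the energy picked at random, not a configuration of particles. The operators $T(\Delta)$ are not local observables, in accordance with Halvorson, Clifton 2002 \cite{HC02}; their tie to the local observables is (\ref{LOC})(b),(c). Finally, the theorems are consequences of (A1)--(A4) and do not bear on the existence of interacting models in four dimensions.

\section*{List of Notions and Symbols}

\noindent
$\cH_E$, $\cD$, $\|A\|_E$, $\spe A$, $f_0$, negligible \hfill sec.\,2.1\\
massive theory, $\Theta^{\mu\nu}$, $\cR_r$ \hfill (\ref{MT})\\
counter, $\phi$, $t^{\mu\nu}$, $h$ \hfill sec.\,2.2\\
weight, achronal region, flux \hfill sec.\,2.3\\
$r_k$, $v_k$, $Q_k$, $\cA$, $A_{ij}$, $\|A\|_{E,M}$, $\nu_M$, size \hfill sec.\,\ref{SU}\\
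$\cB_k$, $\cZ_k$ \hfill sec.\,\ref{SA}\\
$[A]_\psi$ \hfill sec.\,\ref{SC}\\
$\sigma$, $\cK$, $\hat P$, $q$, $\Sigma$ \hfill sec.\,\ref{SD}

\begin{thebibliography}{99}

\bibitem{AH67} H. Araki, R. Haag: Collision cross sections in terms of local observables, Commun. Math. Phys. 4 (1967) 77--91.

\bibitem{AHR62} H. Araki, K. Hepp, D. Ruelle: On the asymptotic behaviour of Wightman functions in space-like directions, Helv. Phys. Acta 35 (1962) 164--174.

\bibitem{B69} J.-M. Bony: Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969) 277--304.

\bibitem{B67} H.-J. Borchers: A remark on a theorem of B. Misra, Commun. Math. Phys. 4 (1967) 315--323.

\bibitem{BF09} H. Bostelmann, C.J. Fewster: Quantum inequalities from operator product expansions, arXiv:0812.4760.

\bibitem{B90} D. Buchholz: Harmonic analysis of local operators, Commun. Math. Phys. 129 (1990) 631--641.

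\bibitem{BPS91} D. Buchholz, M. Porrmann, U. Stein: Dirac versus Wigner. Towards a universal particle concept in local quantum field theory, Phys. Lett. B 267 (1991) 377--381.

\bibitem{C17} D.P.L. Castrigiano: Dirac and Weyl fermions -- the only causal systems, arXiv:1711.06556.

\bibitem{C24} D.P.L. Castrigiano: Achronal localization, representations of the causal logic for massive systems, arXiv:2408.08082.

\bibitem{CDM25} D.P.L. Castrigiano, C. De Rosa, V. Moretti: Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson, arXiv:2501.12699.

\bibitem{CDM26} D.P.L. Castrigiano, C. De Rosa, V. Moretti: Representation of the causal logic for the Dirac system and the electron, arXiv:2607.21266.

\bibitem{DM24} C. De Rosa, V. Moretti: Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties, arXiv:2402.13894.

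\bibitem{D09} W. Dybalski: Spectral theory of automorphism groups and particle structures in quantum field theory, arXiv:0901.3127.

\bibitem{EGJ65} H. Epstein, V. Glaser, A. Jaffe: Nonpositivity of the energy density in quantized field theories, Nuovo Cimento 36 (1965) 1016--1022.

\bibitem{FLPW16} T. Faulkner, R.G. Leigh, O. Parrikar, H. Wang: Modular Hamiltonians for deformed half-spaces and the averaged null energy condition, JHEP 09 (2016) 038.

\bibitem{F12} C.J. Fewster: Lectures on quantum energy inequalities, arXiv:1208.5399.

\bibitem{HC02} H. Halvorson, R. Clifton: No place for particles in relativistic quantum theories?, Philos. Sci. 69 (2002) 1--28.

\bibitem{HR80} G.C. Hegerfeldt, S.N.M. Ruijsenaars: Remarks on causality, localization, and spreading of wave packets, Phys. Rev. D 22 (1980) 377--384.

\bibitem{H76} I.W. Herbst: On canonical quantum field theories, J. Math. Phys. 17 (1976) 1210--1221.

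\bibitem{HLM26} S. Hollands, R. Longo, G. Morsella: A quantum dominant energy condition, arXiv:2608.01814.

\bibitem{M23} V. Moretti: On the relativistic spatial localization for massive real scalar Klein-Gordon quantum particles, arXiv:2304.02133.

\bibitem{M26} V. Moretti: Spatial localization of relativistic quantum systems: the commutativity requirement and the locality principle. Part II: A model from local QFT, arXiv:2604.04173.

\bibitem{MPV22} A. Much, A.G. Passegger, R. Verch: An approximate local modular quantum energy inequality in general quantum field theory, arXiv:2210.01145.

\bibitem{T14} D.R. Terno: Localization of relativistic particles and uncertainty relations, arXiv:1308.0479.

\end{thebibliography}

\end{document}
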